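\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dx}{\,\mathrm{d}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bt}{\mathbf{t}}
\DeclareMathOperator{\dist}{dist}
\newtheorem{Thm}{Theorem}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{CThm}{Classical Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{Rem}{Remark}

\title{Binary forms at prime arguments:\\
Exceptional values and a dense Elekes--R\'onyai theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F$ be a binary form of degree $d$, positive somewhere in the first
quadrant, which is not a multiple of a monomial or of a power of a diagonal
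form. We prove unconditionally that the integers up to $X$ which are not of the
shape $\lfloor F(p,q)^{1/d}\rfloor$, with $p$ and $q$ prime, lie in $O(X^\eps)$
intervals of total length $o(X)$. Hence almost all intervals $[N,N+N^{1-\eps}]$
contain no exception. This follows from a theorem of Elekes--R\'onyai type for
dense sequences, in which we also determine the optimal exponent for the measure
of the exceptional set.
\end{abstract}

\section{Introduction}

For a century, progress on binary problems in primes has been measured by the
size of an exceptional set. In 1924, Hardy and Littlewood \cite{HL} deduced from
the Generalized Riemann Hypothesis that only $O(X^{1/2+\eps})$ even integers up
to $X$ can fail to be a sum of two primes. In 1975, Montgomery and Vaughan
\cite{MV} obtained an unconditional power saving. In 2026, using the zero-free
half-plane of \cite{QRH}, Pintz and Alth\"ofer \cite{PA} reached the exponent
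$7/12$, and Li and Liu \cite{LL} reached a square-root bound. Br\"udern, Cook
and Perelli \cite{BCP} treated irrational linear forms in two primes, and
Laporta \cite{La} treated $p^c+q^c$ with $c$ close to $1$.

If there are $O(X^\alpha)$ exceptions, then a typical interval of length
$X^{1-\alpha-\eps}$ contains none. The bounds above therefore give typical
intervals of length at most $X^{1/2}$ that are free of exceptions. We will reach
the length $X^{1-\eps}$ for all binary forms outside two explicit families.

These families are known from combinatorics. In 2000, Elekes and R\'onyai
\cite{ER} showed that a real polynomial $f(x,y)$ takes superlinearly many values
on $n\times n$ grids, unless it has the shape $g(u(x)+v(y))$ or $g(u(x)v(y))$.
When $f$ involves both variables, these cases are detected by the identical
vanishing of
\[
\kappa=\frac{\partial^2}{\partial x\,\partial y}\log\Bigl|\frac{f_x}{f_y}\Bigr|.
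\]
Raz, Sharir and Solymosi \cite{RSS} proved the lower bound $\gg n^{4/3}$. For
dense sets one asks instead how many values $f$ can \emph{miss}. Tao \cite{Tao}
studied this over finite fields and proved power savings. Over the reals, Raz
and Zahl \cite{RZ} proved expansion of Hausdorff dimension, and Pham \cite{Ph}
obtained images of positive measure from sets of large dimension. Closest to our
setting is the trilinear smoothing inequality of Christ \cite{Ch}, which saves
an unspecified power in the measure of the exceptional values. These works leave
open the true size of the exceptional set, and whether it can be scattered
through the range of $f$. We answer both questions.

Throughout, $f$ is a real polynomial and $\cU=I\times J$ is a compact rectangle
on which $f_x$, $f_y$ and $\kappa$ do not vanish. Put $\cT=f(\cU)$. For
$t\in\cT$, the curve $f=t$ in $\cU$ is the graph of a monotone map
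$T_t\colon I_t\to J_t$ between subintervals of $I$ and $J$. We write $S_t$ for
its inverse. For bounded measurable functions $\phi,\psi$ we define
\begin{equation}\label{Bdef}
B_t(\phi,\psi)=\int_{I_t}\frac{\phi(x)\psi(T_tx)}{|f_y(x,T_tx)|}\dx x
=\int_{J_t}\frac{\phi(S_ty)\psi(y)}{|f_x(S_ty,y)|}\dx y,
\end{equation}
and $B_t=0$ for $t\notin\cT$. Thus
\begin{equation}\label{coarea}
\iint_{\{(x,y)\in\cU\,:\;t_1\le f<t_2\}}\phi(x)\psi(y)\dx x\dx y
=\int_{t_1}^{t_2}B_t(\phi,\psi)\dx t.
\end{equation}
The density $\Theta(t)=B_t(1,1)$ is Lipschitz, and it is positive in the
interior of $\cT$.

We say that a bounded function has \emph{frequency} $\lambda$ if its Fourier
transform is supported in $\lambda\le|\xi|\le4\lambda$. In the first two
theorems, $\phi$ has frequency $\lambda\ge1$, we have
$\|\phi\|_\infty,\|\psi\|_\infty\le1$, and
\[
E_\sigma=\{t:|B_t(\phi,\psi)|\ge\lambda^{-\sigma}\}.
\]
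The constants in them depend only on $f$, $\cU$ and $\eps$.

\begin{Thm}\label{thm-size}
For every $\eps>0$ there is $\sigma>0$ such that $E_\sigma$ can be covered by
$O(\lambda^{1/2+\eps})$ intervals of length $1/\lambda$.
\end{Thm}

\begin{Thm}\label{thm-cluster}
For every $\eps>0$ there is $\sigma>0$ such that $E_\sigma$ can be covered by
$O(\lambda^{\eps})$ intervals of total length $O(\lambda^{-\sigma})$.
\end{Thm}

We now pass to sequences. Fix $0<\theta<1$ and let $X\to\infty$. A sequence
$(a_m)$, which may depend on $X$, is \emph{$\theta$-regular on $I$} if
$0\le a_m\ll\log X$, if $a_m=0$ for $m/X\notin I$, and if the local mean
\[
\tilde a(x)=X^{\theta-1}\sum_{0<m-xX\le X^{1-\theta}}a_m
\]
satisfies
\begin{equation}\label{regular}
\sup_x\tilde a(x)\ll1,\qquad\int_I|\tilde a(x)-1|\dx x=o(1).
\end{equation}
Nothing is assumed about exponential sums or arithmetic progressions.

\begin{Thm}\label{thm-main}
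Let $(a_m)$ and $(b_n)$ be $\theta$-regular on $I$ and $J$, respectively. For
every $\eps>0$ there are $\delta>0$ and sets $\cE_X$ such that
\begin{equation}\label{asymp}
\sum_{t\le f(m/X,n/X)<t+h}a_mb_n=\bigl(\Theta(t)+o(1)\bigr)X^2h,
\end{equation}
uniformly for $t\notin\cE_X$ and $X^{-1-\delta}\le h\le X^{-1}$. The set $\cE_X$
is a union of intervals of length at least $1/X$, and
\begin{enumerate}
\item[(a)] it has measure $O(X^{-\theta/2+\eps})$;
\item[(b)] it can be covered by $O(X^\eps)$ intervals of total length
$O(X^{-\delta})$.
\end{enumerate}
For every $f$, $\cU$ and $\theta$, the exponent $\theta/2$ in \textup{(a)} is
best possible.
\end{Thm}

Our principal application is to the primes.

\begin{Thm}\label{thm-primes}
Let $F$ be a real binary form of degree $d$ which takes a positive value on
$(0,\infty)^2$. Suppose that $F$ is neither of the shape $cx^iy^j$ nor of the
shape $c(ax^k+by^k)^l$. Call $n\ge1$ exceptional if there are no primes $p,q$
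with
\[
n^d\le F(p,q)<(n+1)^d.
\]
For every $\eps>0$ there is $\delta>0$ such that the exceptional $n\le X$ lie in
$O(X^\eps)$ intervals of total length $O(X^{1-\delta})$. Their number is
$O(X^{17/30+\eps})$.
\end{Thm}

Apply this with $2X$ and $\eps/2$, and lengthen each interval by $X^{1-\eps}$.
This gives the following.

\begin{Cor}
Let $F$ be as above and $0<\eps<1$. There is $\delta>0$ such that, for all but
$O(X^{1-\delta})$ integers $N\le X$, every integer in $[N,N+N^{1-\eps}]$ equals
$\lfloor F(p,q)^{1/d}\rfloor$ for some primes $p$ and $q$.
\end{Cor}

The simplest example is $F=x^2+xy+y^2$.

\begin{Rem}
By the theorem of Matom\"aki and Radziwi{\l}{\l} \cite{MR}, the M\"obius
function has mean $o(1)$ in almost all intervals whose length tends to infinity.
So, if $\cU\subset(0,\infty)^2$, Theorem \ref{thm-main} applies to the sequences
$1$ and $1+\mu$ for every $\theta<1$. By linearity, the sum of $\mu(m)\mu(n)$
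over the pairs in \eqref{asymp} with $(m/X,n/X)\in\cU$ is $o(X^2h)$, for $t$
outside a set of measure $O(X^{-1/2+\eps})$.
\end{Rem}

\begin{Rem}
Theorem \ref{thm-main} is sharp for general sequences. For the primes one
expects only finitely many exceptions, and we do not prove this. Nor do we say
anything about diagonal forms, and in particular about Goldbach's problem. We
have not computed $\delta$.
\end{Rem}

Section \ref{S2} collects the tools that we quote and derives from them a lemma
on counting curves. Theorems \ref{thm-size} and \ref{thm-cluster} are proved in
Section \ref{S3}, and Theorems \ref{thm-main} and \ref{thm-primes} in Section
\ref{S4}. The mechanism is as follows. A mean square turns large values of $B_t$
into correlations between pairs of level curves, so that $\phi$ correlates with
$\phi\circ S_{t'}\circ T_t$ for many pairs $(t,t')$. Decoupling shows that a
function of frequency $\lambda$ can correlate with only about $\lambda$ distinct
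smooth reparametrisations of itself. This is the source of the exponent $1/2$.
Higher moments produce longer compositions. If the exceptional values are
scattered, too many of these compositions are distinct, because the level curves
of $f$ do not lie in a finite-dimensional group of transformations. Composing
two level curves is a standard step in this subject, see \cite{RSS}. The use of
long compositions is modelled on Bourgain and Gamburd \cite{BG}.

\section{Preliminaries}\label{S2}

\subsection{Primes in short intervals}

We use two facts. The Brun--Titchmarsh inequality gives
$\pi(x+y)-\pi(x)\ll y/\log y$ for $y\ge2$. Guth and Maynard \cite{GM} proved
that, for fixed $2/15<\beta\le0.99$,
\begin{equation}\label{GM}
\pi(x+X^\beta)-\pi(x)\sim X^\beta/\log X
\end{equation}
for all but $o(X)$ integers $x\asymp X$.

\subsection{Analytic functions and measures}

\begin{CThm}[{\L}ojasiewicz, Gabrielov; {\cite[Thms.~6.4 and 3.14]{BM}}]\label{Loj}
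Let $Z$ be a compact semianalytic set.
\begin{enumerate}
\item[(i)] If $g_1,g_2$ are real analytic near $Z$, and $g_2$ vanishes at every
zero of $g_1$ in $Z$, then $|g_1|\gg|g_2|^M$ on $Z$ for some $M$.
\item[(ii)] The fibres of $Z$ under a coordinate projection have a bounded
number of connected components.
\end{enumerate}
\end{CThm}

\begin{CThm}[Frostman; {\cite[Thm.~8.8]{Mat}}]\label{Fro}
Let $0<s\le1$ and let $E\subset\R$ be compact. There is a measure $\nu$ on $E$
such that
\begin{equation}\label{frost}
\nu(Q)\le|Q|^s\quad\text{for every interval }Q,
\end{equation}
and $\nu(E)\gg\inf\sum_j|Q_j|^s$, the infimum being over all countable covers of
$E$ by intervals.
\end{CThm}

\subsection{Decoupling}

\begin{CThm}[Bourgain--Demeter--Guth \cite{BDG}]\label{Dec}
Let $j,K\ge1$ be integers, $P\ge j(j+1)$ and $C\ge1$. For $1\le i\le K$, let
$g_i$ be a Schwartz function on $\R^j$ whose Fourier transform is supported
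within $CK^{-j}$ of the arc $\{(v,v^2,\dots,v^j):(i-1)/K\le v\le i/K\}$. Then
\[
\Bigl\|\sum_ig_i\Bigr\|_P\ll_{j,P,C,\eps}
K^{\frac12-\frac{j(j+1)}{2P}+\eps}\Bigl(\sum_i\|g_i\|_P^2\Bigr)^{1/2}.
\]
\end{CThm}

The same inequality holds on $\R^n$ if a surjective linear map $\R^n\to\R^j$
carries the Fourier supports into these sets. This follows from a linear change
of variables and Fubini's theorem.

The next lemma is a local smoothing estimate of a known type; compare Gan, Guo
and Wang \cite{GGW} and Chen, Guo and Yang \cite{CGY}. We prove the form that we
need, using the iteration of Pramanik and Seeger \cite{PS}.

\begin{lem}\label{curves}
Let $r\ge2$, $P=r(r+1)$, $C\ge1$ and $\Lambda\ge1$. Let $H$ be a continuous
function on $[0,1]\times\R$ with $|H|\le1$, such that every $H(u,\cdot)$ has
frequency $\Lambda$. Put
\[
A(a)=\int_0^1H(u,a_0+a_1u+\dots+a_ru^r)\dx u.
\]
For $0<\eta\le1$, the set $\{a\in[-C,C]^{r+1}:|A(a)|\ge\eta\}$ can be covered by
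$O_{r,C,\eps}(\Lambda^{1+\eps}\eta^{-P})$ balls of radius $1/\Lambda$.
\end{lem}

\begin{proof}
Fix a multiple $L$ of $r!$ with $L\ge2rP/\eps$. Put
$K=\lfloor\Lambda^{1/L}\rfloor$, so that $K^L\asymp\Lambda$. Let $\chi$ be a
Schwartz function with $|\chi|\ge1$ on $[-C,C]^{r+1}$ and with Fourier support
in the unit ball.

By a smooth partition of unity in frequency, $H$ is a sum of $O(K^r)$ functions
of size $O(1)$, each having its frequencies in an interval
$\xi=\xi_0(1+O(K^{-r}))$ with $|\xi_0|\asymp\Lambda$. Let $H_0$ be one of them.
With $\gamma(u)=(1,u,\dots,u^r)$, define for an interval $Q\subset[0,1]$
\[
A_Q(a)=\chi(a)\int_QH_0(u,a\cdot\gamma(u))\dx u.
\]
This is a Schwartz function. Its Fourier support lies within distance $1$ of the
points $\xi\gamma(u)$ with $u\in Q$ and $\xi$ as above. Let $M_i$ be the maximum
of $\|A_Q\|_P$ over the intervals of the partition of $[0,1]$ into $K^i$ equal
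parts. Trivially $M_L\ll K^{-L}$.

Let $1\le i\le L$, put $j=j_i=\min(r,\lfloor L/i\rfloor)$, and let
$Q=[u_0,u_0+K^{1-i}]$. Consider the surjective linear map
\[
(\zeta_0,\dots,\zeta_r)\longmapsto
\Bigl(\frac1{\xi_0|Q|^l}\sum_{m=0}^l\binom lm(-u_0)^{l-m}\zeta_m\Bigr)_{1\le l\le j}.
\]
It sends $\xi\gamma(u)$ to $(v,\dots,v^j)+O(K^{-r})$, where $v=(u-u_0)/|Q|$. It
sends the unit ball to vectors of size $O(K^{-L+(i-1)j})$, which is $O(K^{-j})$
because $ij\le L$. Classical Theorem \ref{Dec} therefore gives
\[
M_{i-1}\ll K^{1-\frac{j_i(j_i+1)}{2P}+\frac{\eps}{2P}}M_i.
\]
Since $r!$ divides $L$,
\[
\sum_{i=1}^L\frac{j_i(j_i+1)}2=\sum_{l=1}^rl\cdot\#\{i:j_i\ge l\}=rL.
\]
Hence $M_0^P\ll\Lambda^{-r+\eps/2}$. Summing over the pieces $H_0$, and using
$K^{rP}\le\Lambda^{\eps/2}$, we get $\|\chi A\|_P^P\ll\Lambda^{-r+\eps}$.

The Fourier support of $\chi A$ lies in a ball of radius $O(\Lambda)$. So
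$\chi A$ equals its convolution with $\Lambda^{r+1}w(\Lambda\,\cdot)$ for a
fixed Schwartz function $w$. H\"older's inequality then gives, for every
$\Lambda^{-1}$-separated set $\mathcal A$,
\[
\sum_{a\in\mathcal A}|\chi(a)A(a)|^P\ll\Lambda^{r+1}\|\chi A\|_P^P\ll\Lambda^{1+\eps}.
\]
Take for $\mathcal A$ a maximal $\Lambda^{-1}$-separated subset of the set in
the statement.
\end{proof}

\section{Proofs of Theorems \ref{thm-size} and \ref{thm-cluster}}\label{S3}

We may suppose that $\lambda$ is large and $\eps<1/10$. We will use Bernstein's
inequality $\|\phi'\|_\infty\ll\lambda$.

We first localise. Near each point of $\cU$, the implicit function theorem
extends $T_tx$ and $S_ty$ to analytic functions of $(t,x)$ and $(t,y)$. So we
can define locally
\[
\Phi(x;t,t',v)=f(S_{t'}T_tx,\,T_vx).
\]
We have $\Phi=v$ when $t'=t$, and $\Phi=t'$ when $v=t$. Hence
\begin{equation}\label{Phi}
\partial_x\Phi=(t'-t)(v-t)\Psi
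\end{equation}
with $\Psi$ analytic. Moreover,
\[
\partial_{t'}\Phi\big|_{t'=t}=\frac{f_x(x,T_vx)}{f_x(x,T_tx)}.
\]
Differentiating in $v$ and then in $x$, we find that for $t=t'=v$, at the point
$(x,T_tx)$,
\[
\Psi=\Bigl(\partial_x-\frac{f_x}{f_y}\partial_y\Bigr)\frac{f_{xy}}{f_xf_y}
=\frac{\kappa}{f_y}\ne0.
\]

The form $B_t$ is additive under subdivision of $\cU$, and we are free to
decrease $\sigma$. We may therefore assume that $\cU$ is so small that
$|I|,|J|,|\cT|\le1$, that all the functions above are analytic for $x$ near $I$,
$y$ near $J$ and parameters near $\cT$, and that $|\Psi|\gg1$ on $I\times\cT^3$.

For $\bt=(t_1,\dots,t_{2k})\in\cT^{2k}$, let $R_j=T_{t_j}$ for odd $j$ and
$R_j=S_{t_j}$ for even $j$. Put
\[
G_\bt=R_{2k}\circ\dots\circ R_1.
\]
Let $D_\bt$ be the set of $x\in I$ whose successive images lie alternately in
$J$ and in $I$. It is an interval, possibly empty, because the maps are
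monotone. On $D_\bt$, all derivatives of $G_\bt$ are bounded in terms of $k$ and
their order, and $|G_\bt'|\asymp_k1$. For an interval $\Delta$ put
\[
C_\Delta(\bt)=\frac1{|\Delta|}\int_\Delta\overline{\phi(x)}\,\phi(G_\bt x)\dx x
\quad\text{if }\Delta\subset D_\bt,
\]
and $C_\Delta(\bt)=0$ otherwise.

\begin{lem}\label{words}
Let $\nu$ be a measure on $\cT$ of mass at most $1$. Partition $I$ into
intervals $\Delta$ of equal length $\rho$. Then
\[
\Bigl(\int|B_t(\phi,\psi)|\dx\nu(t)\Bigr)^{2k}\ll_k
\rho+\max_\Delta\int|C_\Delta(\bt)|\dx\nu^{2k}(\bt).
\]
\end{lem}

\begin{proof}
Choose $c(t)$ of modulus $1$ with $c(t)B_t=|B_t|$. Define
$U\colon L^2(I)\to L^2(J)$ by
\[
Ug(y)=\int c(t)\mathbf 1_{J_t}(y)\frac{g(S_ty)}{|f_x(S_ty,y)|}\dx\nu(t).
\]
By \eqref{Bdef}, its adjoint is
\[
U^*g(x)=\int\overline{c(t)}\,\mathbf 1_{I_t}(x)\frac{g(T_tx)}{|f_y(x,T_tx)|}\dx\nu(t).
\]
We have $\int|B_t|\dx\nu=\int_J\psi\,U\phi\le\|U\phi\|_2$. Since $U^*U$ is
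positive and $\|\phi\|_{L^2(I)}\le1$, the spectral theorem and H\"older's
inequality give
\[
\|U\phi\|_2^{2k}\le\langle(U^*U)^k\phi,\phi\rangle
\le\int\Bigl|\int_{D_\bt}\overline{\phi(x)}\,\phi(G_\bt x)w_\bt(x)\dx x\Bigr|
\dx\nu^{2k}(\bt).
\]
Here $w_\bt$ is a product of $2k$ factors $1/|f_x|$ or $1/|f_y|$, so it is
bounded and has bounded derivative. At most two intervals $\Delta$ are cut by
the ends of $D_\bt$. On each $\Delta\subset D_\bt$ the weight is constant up to
$O(\rho)$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-size}]
Let $r=\lceil1/\eps\rceil$, $P=r(r+1)$ and $\sigma=\eps/(3P)$. Let $\cS$ be a
maximal $\lambda^{-1}$-separated subset of $E_\sigma$, which we may assume to be
non-empty. It suffices to prove that $\#\cS\ll\lambda^{1/2+4\eps}$.

We use the two-ends reduction of Wolff \cite{Wo}. Among closed intervals $Q$
with $1/\lambda\le|Q|\le1$, choose one that maximises
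$|Q|^{-\eps}\#(\cS\cap Q)$. Write $\tau=|Q|$ and $n=\#(\cS\cap Q)$. Then
$\#\cS\le\lambda^\eps n$. If $\tau\le\lambda^{-1/2}$, then $n\le\lambda^{1/2}+1$
and we are done. So let $\tau>\lambda^{-1/2}$, and let $\nu$ be the uniform
probability measure on $\cS\cap Q$. Call a pair $(t,t')$ \emph{distant} if
$|t-t'|\ge\lambda^{-\eps}\tau$. By the choice of $Q$, the other pairs have
$\nu^2$-measure $O(\lambda^{-\eps^2})$.

We apply Lemma \ref{words} with $k=1$ and $\rho\asymp\lambda^{-\eps}$. Fix
$\Delta=[x_0,x_0+\rho]$, and consider the pairs $\bt=(t,t')$ in $(\cS\cap Q)^2$
with $\Delta\subset D_\bt$. Since $G_\bt$ is the identity when $t=t'$, we can
write $G_\bt x=x+\tau g_\bt(x)$, where $g_\bt$ and its derivatives are bounded.
Taylor's theorem gives a bounded vector $a=a(\bt)$ with
\begin{equation}\label{taylor}
g_\bt(x_0+\rho u)=a_0+a_1u+\dots+a_ru^r+O(\rho/\lambda)\qquad(0\le u\le1).
\end{equation}
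The function
\[
H(u,z)=\overline{\phi(x_0+\rho u)}\,\phi(x_0+\rho u+\tau z)
\]
has frequency $\Lambda=\tau\lambda$ in $z$. In the notation of Lemma
\ref{curves}, $C_\Delta(\bt)=A(a(\bt))+O(\rho)$. By that lemma, the vectors
$a(\bt)$ with $|A(a(\bt))|\ge\lambda^{-\eps/P}$ lie in
$O(\tau\lambda^{1+2\eps})$ balls of radius $1/\Lambda$.

Fix a distant pair $(t,t')$ whose vector lies in one of these balls. Let
$(v,v')$ be any pair whose vector lies in the same ball. By \eqref{taylor}, the
maps $S_{t'}T_t$ and $S_{v'}T_v$ differ by $O(1/\lambda)$ on $\Delta$. As
$f(S_{v'}T_vx,T_vx)=v'$, it follows that
\[
\Phi(x;t,t',v)=v'+O(1/\lambda)\qquad(x\in\Delta).
\]
So there are $O(1)$ choices of $v'$ for each $v$. Comparing the two ends of
$\Delta$ and using \eqref{Phi}, we also get $\rho|t'-t||v-t|\ll1/\lambda$. This
leaves $O(\lambda^{2\eps}/\tau)$ choices of $v$.

Altogether, $O(\lambda^{1+4\eps})$ distant pairs have
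$|A(a(\bt))|\ge\lambda^{-\eps/P}$. Lemma \ref{words} now gives
\[
\lambda^{-2\sigma}\ll
\lambda^{-\eps}+\lambda^{-\eps^2}+\lambda^{-\eps/P}+\lambda^{1+4\eps}n^{-2}.
\]
The first three terms on the right are $o(\lambda^{-2\sigma})$. Hence
$n\ll\lambda^{1/2+3\eps}$, as required.
\end{proof}

For Theorem \ref{thm-cluster} we must show that long compositions $G_\bt$ are
usually distinct. Their variation is governed by the functions
\[
V^T_t(x)=\frac{\partial_tT_t(x)}{T_t'(x)}=-\frac1{f_x(x,T_tx)},\qquad
V^S_t(y)=\frac{\partial_tS_t(y)}{S_t'(y)}=-\frac1{f_y(S_ty,y)}.
\]
The next lemma is the only place where $f$ must be a polynomial and not merely
analytic.

\begin{lem}\label{infinite}
At least one of the families $(V^T_t)_{t\in\cT}$ and $(V^S_t)_{t\in\cT}$ spans
an infinite-dimensional space.
\end{lem}

\begin{proof}
Suppose that $V=V^T$ spans a space of dimension at most $n$. Then the Wronskian
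\[
W=\det\bigl(\partial_t^i\partial_x^jV\bigr)_{0\le i,j\le n}
\]
vanishes. In the coordinates $(x,y)$ we have $V=-1/f_x$, and the two derivations
become $f_y^{-1}\partial_y$ and $\partial_x-(f_x/f_y)\partial_y$. So $W$ is a
rational function of $(x,y)$, and it vanishes identically on $\mathbb C^2$.

Let $g\in\mathbb C[x,y]$ be an irreducible factor of $f_x$ that involves both
variables. We claim that $f$ is constant on the curve $g=0$. If not, then
$f_y\ne0$ at a generic point of this curve, so $x$ and $t=f$ are local
holomorphic coordinates there. Neither is constant on the curve, which is
therefore given by $t=\beta(x)$ with $\beta'\ne0$. Locally $V=wz^{-m}$, where
$z=t-\beta(x)$, $m\ge1$, and $w$ is holomorphic and non-zero. Hence
\[
\partial_t^i\partial_x^jV=(-1)^i(\beta')^jw\,\frac{\Gamma(m+i+j)}{\Gamma(m)}\,
z^{-m-i-j}\bigl(1+O(z)\bigr).
\]
The matrix $(\Gamma(m+i+j))_{i,j}$ is non-singular, being the Gram matrix of
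$1,u,\dots,u^n$ for the weight $u^{m-1}e^{-u}$ on $(0,\infty)$. So $W$ has a
pole along the curve. This contradiction proves the claim.

We may thus write $f=c+g^eg_1$ with $c$ constant, $e\ge1$ and $g\nmid g_1$. As
$g$ divides neither $g_x$ nor $g_y$, it divides both $f_x$ and $f_y$ exactly
$e-1$ times. If $V^S$ also spanned a finite-dimensional space, the same would
hold for every irreducible factor of $f_y$ involving both variables. Then
$f_x/f_y$ would be a function of $x$ times a function of $y$, contrary to
$\kappa\ne0$.
\end{proof}

From now on, $V$ is one of the two families with infinite-dimensional span, and
$I^*\in\{I,J\}$ is the interval on which it is defined. The $L^2$ spaces in the
next two lemmas are real.

\begin{lem}\label{escape}
For every $k$ there is $M$ with the following property for all small $\rho>0$.
If $\Delta\subset I^*$ is an interval of length at least $\rho$, and
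$\cW\subset L^2(\Delta)$ is a subspace of dimension less than $k$, then
\[
\{t\in\cT:\dist(V_t,\cW)\le\rho^M\}
\]
can be covered by $O_k(1)$ intervals of length $\rho$.
\end{lem}

\begin{proof}
Fix $v_1,\dots,v_k\in\cT$ such that the $V_{v_i}$ are linearly independent. By
analyticity they are independent on every subinterval. For a unit vector
$c\in\R^k$ and $x_1,x_2\in I^*$, put
\[
e=\sum_ic_iV_{v_i},\qquad g(t)=\int_{x_1}^{x_2}V_t(x)e(x)\dx x.
\]
If $x_1\ne x_2$, then $\sum_ic_ig(v_i)=\int_{x_1}^{x_2}e^2\ne0$, so the analytic
function $g$ vanishes on no interval. Classical Theorem \ref{Loj}(i), applied in
the variables $(c,x_1,x_2,t_1,t_2)$, gives $M$ such that
\begin{equation}\label{loj}
\Bigl|\int_{t_1}^{t_2}g(t)^2\dx t\Bigr|\gg|x_2-x_1|^M|t_2-t_1|^M.
\end{equation}

Now let $\Delta=[x_1,x_2]$, and choose $c$ so that $e$ is orthogonal to $\cW$.
Then $|g(t)|\le C\dist(V_t,\cW)$ for a constant $C$. By Classical Theorem
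\ref{Loj}(ii), with the threshold as a further parameter, the set
$\{t\in\cT:|g(t)|\le C\rho^M\}$ has $O_k(1)$ components. If one had length at
least $\rho$, then \eqref{loj} would give $\rho^{2M+1}\gg\rho^{2M}$. This is
false for small $\rho$.
\end{proof}

\begin{lem}\label{spread}
For every $k$ there is $M_1$ with the following property. Let $0<s\le1$, let
$\nu$ be a measure on $\cT$ satisfying \eqref{frost}, and let $\Delta\subset I$
be an interval of small length $\rho$. There is a set
$\mathcal N\subset\cT^{2k}$ with $\nu^{2k}(\mathcal N)\ll_k\rho^s$ such that,
for every function $Y$ on $\Delta$ and every $\eta>0$,
\[
\nu^{2k}\Bigl\{\bt\notin\mathcal N:\ \Delta\subset D_\bt,\
\sup_\Delta|G_\bt-Y|\le\eta\Bigr\}\ll_k\rho^{-M_1}\eta^{ks}.
\]
\end{lem}

\begin{proof}
Let $j_1<\dots<j_k$ be the odd indices if $V=V^T$, and the even indices if
$V=V^S$. By Fubini's theorem we may fix the other $k$ parameters. Write
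$u_i=t_{j_i}$ and $G_u=G_\bt$. Let $\Pi_i=R_{j_i-1}\circ\dots\circ R_1$, an
empty composition being the identity. The map $\Pi_i$ depends only on
$u_1,\dots,u_{i-1}$. The chain rule gives
\begin{equation}\label{chain}
\frac{\partial G_u}{\partial u_i}=G_u'\,e_i,\qquad
e_i=\frac{V_{u_i}\circ\Pi_i}{\Pi_i'}.
\end{equation}
Put $M_0=2M+1$, with $M$ as in Lemma \ref{escape}. Let $\mathcal N$ consist of
the tuples with $\Delta\subset D_\bt$ for which some $e_i$ is at distance less
than $\rho^{M_0}$ from the span of $e_1,\dots,e_{i-1}$ in $L^2(\Delta)$.

Fix $u_1,\dots,u_{i-1}$ coming from a tuple with $\Delta\subset D_\bt$. Then
$\Pi_i\Delta\subset I^*$ has length $\asymp\rho$. The map
$g\mapsto(g\circ\Pi_i)/\Pi_i'$ is an isomorphism from $L^2(\Pi_i\Delta)$ to
$L^2(\Delta)$ which changes norms by bounded factors. By Lemma \ref{escape},
with $\rho^2$ in place of $\rho$, the values $u_i$ for which $e_i$ is too close
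to the span lie in $O(1)$ intervals of length $\rho^2$. Thus
$\nu^{2k}(\mathcal N)\ll\rho^s$.

Take a tuple outside $\mathcal N$ with $\Delta\subset D_\bt$. Let $z\in\R^k$ and
$\Sigma_i=z_1e_1+\dots+z_ie_i$. Then $|z_i|\le\rho^{-M_0}\|\Sigma_i\|$, and so
$\|\Sigma_{i-1}\|\ll\rho^{-M_0}\|\Sigma_i\|$. Descending from $i=k$, we obtain
$\|\Sigma_k\|\gg\rho^{kM_0}|z|$. By \eqref{chain} and Taylor's theorem,
\[
\|G_{u+z}-G_u\|_{L^2(\Delta)}\ge c\rho^{kM_0}|z|-O(|z|^2)\gg\rho^{kM_0}|z|
\qquad\text{if }|z|\ll\rho^{kM_0+1},
\]
for some constant $c>0$.

Cover $\cT^k$ by $O(\rho^{-k(kM_0+1)})$ cubes of side $\rho^{kM_0+1}$. In each
cube, the tuples counted in the lemma form a set of diameter
$O(\eta\rho^{-kM_0})$. By \eqref{frost}, this set has measure
$O(\eta^{ks}\rho^{-k^2M_0})$. So we can take $M_1=2k^2M_0+k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-cluster}]
Put $s=\eps/2$. Choose $k$ with $ks\ge5$, then an integer $r\ge\max(M_1,2)$, and
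let $P=r(r+1)$. Let $\nu$ be any measure on $\cT$ satisfying \eqref{frost}. Its
mass is at most $1$. We apply Lemma \ref{words} with $\rho\asymp\lambda^{-1/r}$.

Fix $\Delta=[x_0,x_0+\rho]$. If $\Delta\subset D_\bt$, there is a bounded vector
$a=a(\bt)$ with
\[
G_\bt(x_0+\rho u)=a_0+a_1u+\dots+a_ru^r+O(\rho/\lambda)\qquad(0\le u\le1).
\]
With $H(u,z)=\overline{\phi(x_0+\rho u)}\phi(z)$, we have
$C_\Delta(\bt)=A(a(\bt))+O(\rho)$. By Lemma \ref{curves}, the vectors $a(\bt)$
with $|A(a(\bt))|\ge\lambda^{-1/P}$ lie in $O(\lambda^3)$ balls of radius
$1/\lambda$. The maps $G_\bt$ belonging to one ball are within $O(1/\lambda)$ of
a single function on $\Delta$. By Lemma \ref{spread}, the corresponding tuples
outside $\mathcal N$ have measure
$\ll\rho^{-M_1}\lambda^{-ks}\ll\lambda^{-4}$. Therefore
\[
\Bigl(\int|B_t|\dx\nu\Bigr)^{2k}\ll\rho^s+\lambda^{-1/P}+\lambda^{-1}.
\]
So there is $0<\sigma<1/2$, independent of $\nu$, such that
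\begin{equation}\label{average}
\int|B_t|\dx\nu\ll\lambda^{-2\sigma}.
\end{equation}

The ends of $J_t$ are Lipschitz in $t$. The second formula in \eqref{Bdef} thus
shows that $B_t$ is Lipschitz with constant $O(\lambda)$. Hence
$|B_t|\ge\lambda^{-\sigma}/2$ on the closed $\lambda^{-2}$-neighbourhood $E^*$
of $E_\sigma$. By \eqref{average} and Classical Theorem \ref{Fro}, the set $E^*$
has a cover by intervals $Q_j$ with $\sum_j|Q_j|^s\ll\lambda^{-\sigma}$.

There are $O(\lambda^{2s})$ intervals with $|Q_j|\ge\lambda^{-2}$, and their
total length is $O(\lambda^{-\sigma})$. Triple each of them about its centre. If
$t\in E_\sigma$ lies in none of the tripled intervals, then
$[t-\lambda^{-2},t+\lambda^{-2}]$ is covered by the remaining $Q_j$. These have
total length $O(\lambda^{-2+2s})$. So all such $t$ lie in $O(\lambda^{2s})$
intervals of length $O(\lambda^{-2})$. Since $2s=\eps$, the theorem follows.
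\end{proof}

\section{Proofs of Theorems \ref{thm-main} and \ref{thm-primes}}\label{S4}

We begin with the example which shows that the exponent $\theta/2$ is optimal.
Here $\|\cdot\|$ is the distance to the nearest integer.

\begin{lem}\label{example}
Let $t_0$ be an interior point of $\cT$ and let $0<\eps<1-\theta$. There are
$\theta$-regular sequences for which the sum in \eqref{asymp} vanishes, for all
$h\le1/X$, on a set of values $t=t_0+o(1)$ of measure
$\gg X^{-(\theta+\eps)/2}$.
\end{lem}

\begin{proof}
Choose smooth functions $u$ on $I$ and $v$ on $J$, with non-vanishing
derivatives, such that
\[
u'(x)=f_x(x,T_{t_0}x)\ \text{ on }I_{t_0},\qquad
v'(y)=f_y(S_{t_0}y,y)\ \text{ on }J_{t_0}.
\]
The gradient of $u(x)+v(y)-f(x,y)$ vanishes along the curve $f=t_0$. Every point
of $\cU$ is within $O(|f-t_0|)$ of this curve. So, after adding a constant to
$u$,
\begin{equation}\label{contact}
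u(x)+v(y)=f(x,y)-t_0+O\bigl((f(x,y)-t_0)^2\bigr).
\end{equation}

Let $\lambda=X^{\theta+\eps}$. Put $a_m=5$ if $m/X\in I$ and
$\|\lambda u(m/X)\|<1/10$, and $a_m=0$ otherwise. Define $b_n$ in the same way
from $v$. Over $X^{1-\theta}$ consecutive integers, $\lambda u(m/X)$ runs
through $\asymp X^\eps$ periods. Each period contains
$\asymp X/\lambda\to\infty$ integers. So both sequences are $\theta$-regular.

Let $c>0$ be small. If $a_mb_n\ne0$ and
$|f(m/X,n/X)-t_0|\le2c\lambda^{-1/2}$, then \eqref{contact} gives
$\|\lambda(f(m/X,n/X)-t_0)\|<1/4$. As $\lambda h=o(1)$, the sum vanishes
whenever $|t-t_0|\le c\lambda^{-1/2}$ and $\|\lambda(t-t_0)\|>1/3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
The last assertion follows from Lemma \ref{example}, because $\Theta(t_0)>0$.
For the rest we may take $\eps<\theta/10$ and prove (a) and (b) with $5\eps$ in
place of $\eps$. Let $\sigma$ be admissible in both Theorem \ref{thm-size} and
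Theorem \ref{thm-cluster}. Put
\[
\delta=\min(\eps,\sigma\theta/10),\qquad \ell=X^{-1-2\delta},\qquad
\lambda_0=X^{\theta-\eps}.
\]
Fix a smooth $\omega\ge0$ supported in $(0,1)$ with integral $1$, and let
\[
\phi(x)=\frac1{\ell X}\sum_ma_m\,\omega\Bigl(\frac{x-m/X}{\ell}\Bigr),\qquad
\psi(y)=\frac1{\ell X}\sum_nb_n\,\omega\Bigl(\frac{y-n/X}{\ell}\Bigr).
\]
Both functions are $O(X^{2\delta}\log X)$.

Let $w$ be a Schwartz function whose Fourier transform equals $1$ on $[-1,1]$
and is supported in $[-2,2]$. Write $w_\lambda(x)=\lambda w(\lambda x)$,
$\phi^\flat=\phi*w_{\lambda_0}$ and
$\phi_\lambda=\phi*(w_{2\lambda}-w_\lambda)$. Then $\phi_\lambda$ has frequency
$\lambda$, and $\|\phi_\lambda\|_\infty\ll\|\phi\|_\infty$. For every $j$ we
have $\|\phi-\phi*w_\lambda\|_\infty\ll_j(\lambda\ell)^{-j}X^{2\delta}\log X$.
Hence
\begin{equation}\label{dyadic}
B_t(\phi,\psi)=B_t(\phi^\flat,\psi)+\sum_\lambda B_t(\phi_\lambda,\psi)+o(1),
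\end{equation}
where $\lambda$ runs over the numbers $2^i\lambda_0\le X^{1+3\delta}$ with
$i\ge0$.

Consider the first term. The function $\tilde a$ is obtained from $\phi$ by
moving each mass $a_m/X$ through distances $O(X^{-\theta})$. By \eqref{regular},
an interval of length $X^{-\theta}$ carries mass $O(X^{-\theta})$. Therefore
\[
\phi^\flat=\tilde a*w_{\lambda_0}+O(\lambda_0X^{-\theta}),\qquad
\phi^\flat\ll1,\qquad(\phi^\flat)'\ll\lambda_0.
\]
In particular, \eqref{regular} gives $\int_I|\phi^\flat-1|=o(1)$. In the second
integral in \eqref{Bdef}, the factor multiplying $\psi$ is now bounded and has
derivative $O(\lambda_0)$ on $J_t$. So replacing $\psi$ by $\tilde b$ also costs
$O(\lambda_0X^{-\theta})$. Since $\tilde b\ll1$, we obtain, uniformly in $t$,
\begin{equation}\label{low}
B_t(\phi^\flat,\psi)
=\Theta(t)+O\Bigl(\int_I|\phi^\flat-1|+\int_J|\tilde b-1|\Bigr)+o(1)
=\Theta(t)+o(1).
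\end{equation}

Let $\cE'$ be the set of $t$ such that
$|B_t(\phi_\lambda,\psi)|>\lambda^{-\sigma}\|\phi_\lambda\|_\infty\|\psi\|_\infty$
for some $\lambda$ in \eqref{dyadic}. Let $\cE_X$ be its $2/X$-neighbourhood. By
Theorem \ref{thm-size}, the measure of $\cE_X$ is
\[
\ll\sum_\lambda\lambda^{1/2+\eps}\Bigl(\frac1\lambda+\frac1X\Bigr)
\ll X^{-\theta/2+5\eps}.
\]
By Theorem \ref{thm-cluster}, the set $\cE_X$ is covered by $O(X^{2\eps})$
intervals of total length $\ll\lambda_0^{-\sigma}+X^{2\eps-1}\ll X^{-\delta}$.
This proves (a) and (b).

For $t\notin\cE'$, the sum in \eqref{dyadic} is
$\ll\lambda_0^{-\sigma}X^{4\delta}\log^2X=o(1)$. With \eqref{low} this gives
\begin{equation}\label{point}
B_t(\phi,\psi)=\Theta(t)+o(1)\qquad(t\notin\cE').
\end{equation}

It remains to return to the sum $\Sigma$ in \eqref{asymp}. Each pair $(m,n)$
contributes to $\phi(x)\psi(y)$ the mass $a_mb_n/X^2$. This mass lies in a
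square on which $f$ differs from $f(m/X,n/X)$ by at most $C\ell$. The squares
that protrude from $\cU$ belong to one row and one column. As $f_x$ and $f_y$ do
not vanish, only $O(1)$ of them have $f=t+O(1/X)$. So \eqref{coarea} and
positivity give
\[
\int_{t+C\ell}^{t+h-C\ell}B_v(\phi,\psi)\dx v\le\frac{\Sigma}{X^2}
\le\int_{t-C\ell}^{t+h+C\ell}B_v(\phi,\psi)\dx v+O\Bigl(\frac{\log^2X}{X^2}\Bigr).
\]
If $t\notin\cE_X$, then \eqref{point} holds throughout both ranges of
integration. Since $\ell=o(h)$ and $\Theta$ is Lipschitz, \eqref{asymp} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-primes}]
We take $f=F$. Since $F$ is not a multiple of a monomial, neither $F_x$ nor
$F_y$ is zero. We check that $\kappa$ does not vanish identically.

By homogeneity, $\log|F_x/F_y|$ is locally a function $g$ of $\log(x/y)$, and
$\kappa=-g''/(xy)$. If $\kappa\equiv0$, then the rational function $F_x/F_y$
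equals $c(x/y)^{k-1}$, with $c\ne0$ and $k$ an integer. For $k=0$, Euler's
identity shows that $F$ is a multiple of a monomial. For $k\ne0$, the form $F$
is locally a function of $cx^k+y^k$, so homogeneity gives
$F^k=c'(cx^k+y^k)^d$ with $c'\ne0$. The right side vanishes to order exactly $d$
along some complex line through the origin other than the axes. This forces
$k>0$ and $k\mid d$, so $F$ is a multiple of a power of $cx^k+y^k$. Both cases
have been excluded.

Hence there is a rectangle $\cU=I\times J\subset(0,\infty)^2$ on which $F>0$ and
$F_xF_y\kappa\ne0$. Choose $0<r_1<r_2$ such that $[r_1^d,r_2^d]$ lies in the
interior of $\cT$. Then $\Theta\gg1$ on this interval.

Let $a_m=\log m$ if $m$ is a prime with $m/X\in I$, and $a_m=0$ otherwise.
Define $b_n$ similarly with $J$. For small $\eps$, the Brun--Titchmarsh
inequality and \eqref{GM} show that these sequences are $\theta$-regular with
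$\theta=13/15-\eps$.

Let $n\in[r_1X,r_2X]$, $t=(n/X)^d$ and $h=X^{-1-\delta}$. If $X$ is large and
$t\notin\cE_X$, then \eqref{asymp} provides primes $p,q$ with
\[
n^d\le F(p,q)<n^d+X^{d-1-\delta}<(n+1)^d.
\]
So every exceptional $n\in[r_1X,r_2X]$ has $(n/X)^d\in\cE_X$. By (b), these $n$
lie in $O(X^\eps)$ intervals of total length $O(X^{1-\delta})$. The points
$(n/X)^d$ are $\gg1/X$ apart, and $\cE_X$ is a union of intervals of length at
least $1/X$. So, by (a), the number of these $n$ is
\[
\ll X^{1-\theta/2+\eps}\ll X^{17/30+2\eps}.
\]
Summing over a geometric progression of values of $X$ with ratio $r_2/r_1$, and
renaming $\eps$, completes the proof.
\end{proof}

\end{document}
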